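\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large Round extinction of laminar flames without symmetry:\\ regularity and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the free boundary problem for equi-diffusional premixed flames,
$$u_t=\Delta u \ \hbox{ in } \{u>0\},\qquad |\nabla u|=1 \ \hbox{ on } \partial\{u>0\},$$
in $\R^n$, $n\ge 2$. Abrams and Choi showed that a small perturbation of radial data gives an
asymptotically spherical flame if the perturbation is periodic in angle with a small period.
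We remove the periodicity, together with their assumptions on the sign of the perturbation and on
the gradient, the topology and the superharmonicity of the data. After a short time the free
boundary is $C^\infty$ and strictly convex, and it shrinks to a point. Its relative distance from a
sphere is $O((T-t)^\mu)$, where $T$ is the extinction time and $\mu=\mu(n)$ is the root of an
explicit equation. We identify the leading term and prove that the exponent is optimal. It is enough
that the data be close to a radially nonincreasing function in the weak topology of measures.
In particular, data of any shape vanish at a round point once their amplitude is large.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $u_0\ge 0$ be continuous with compact support in $\R^n$. We study nonnegative
solutions of
$$
\left\{\begin{array}{lll}
u_t=\Delta u &\hbox{ in }& \{u>0\}\\[3pt]
|\nabla u|=1,\ \ u=0 &\hbox{ on }& \partial\{u>0\}\\[3pt]
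u(\cdot,0)=u_0 .
\end{array}\right.\leqno (P)
$$
In the combustion model behind $(P)$, see [BL], the set $\Omega_t(u)=\{x:u(x,t)>0\}$ is a pocket of
fresh gas and its boundary $\Gamma_t(u)$ is the flame. The pocket is consumed at a finite time $T$,
the extinction time. Our subject is the shape of the flame as $t\to T$.

\subsection{Background}

Caffarelli and V\'azquez [CV] constructed solutions with Lipschitz data from the equations
$$\partial_tu_\e=\Delta u_\e-\e^{-1}\beta(u_\e/\e).\leqno (P_\e)$$
Here $\beta$ is Lipschitz, positive on $(0,1)$ and zero elsewhere, and $\int\beta=1/2$. The data
$u_\e(\cdot,0)\ge0$ converge uniformly to $u_0$, and their supports converge to that of $u_0$.
A locally uniform limit in $\R^n\times[0,\infty)$ along a sequence $\e\to0$ is a {\it limit
solution}. It need not be unique [PY]. Kim [K] proved uniqueness when
\begin{equation}\label{shrink}
\Delta u_0\le0\ \hbox{ in }\{u_0>0\},\qquad |\nabla u_0|\le1\ \hbox{ on }\partial\{u_0>0\},
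\end{equation}
and Petrosyan [P] did so for star-shaped data. For the general regularity theory see Weiss [W] and
Andersson and Weiss [AW].

For each $X=(x_0,T)$ there is a radial self-similar solution
$$U_X(x,t)=\sqrt{T-t}\,f\Big(\frac{x-x_0}{\sqrt{T-t}}\Big),$$
whose profile $f$ is positive exactly in a ball $B_R$, $R=R(n)$ (Lemma~\ref{profile}). It describes
extinction in one dimension [HH] and for radial solutions supported in a ball [GHV]. Up to
translations of $X$, it is stable under small smooth perturbations of $f$; see [BHS] and
[BHL, Section 4.2]. Recently Liu, Munoz and Zhao [LMZ] studied classical solutions under a Type I
bound on $D^2u$. They gave the signs of the linearized spectrum at the compact radial profiles, and
proved that if one tangent flow is $U_X$ then all of them are.

The work closest to ours is that of Abrams and Choi [AC], where the solution is weak and may start
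far from $U_X$. They take $u_0=\phi_0+\rho$ satisfying (\ref{shrink}), with a gradient bound and a
simply connected positive set. The function $\phi_0$ is radial, $0\le\rho\le\alpha$, and $\rho$ is
periodic in angle with period at most $\alpha$. For small $\alpha$ they locate $\Gamma_t(u)$, when
$T-t\approx2^{-k}T$, in an annulus of relative width $Ch^k\alpha$ with an unspecified $h<1$. They
also obtain $C^{1+\gamma,\gamma}$ regularity at late times. The first open problem in [AC] is to
remove the periodicity, and the others concern large amplitudes and large periods.

\subsection{Main difficulties}

Periodicity fixes the extinction point in advance, and it keeps the oscillation of $u$ on spheres
small at every scale. Without it, the comparison principle gives errors which grow like $(T-t)^{-1}$
after rescaling, because translations in space and time are unstable modes. Moreover the initial
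positive set can be wild, since $u_0$ may be very small on a large set.

We trap $u$ between two radial solutions. The difference of their masses cannot increase, so they
stay $O(\alpha)$ apart however degenerate the data are, and this forces $u$ to be smooth. We then
write the graph of $u(\cdot,t)$ as a radial graph over the graph of $f$. This turns $(P)$ into a
quasilinear problem in a fixed ball, where the unstable modes are removed by moving the center from
one scale to the next. For data which are only weakly close to a radial function, we prove a lower
bound for $u$ by a truncated heat kernel, with constants independent of the data.

\subsection{Open problems}

Some hypothesis on the data is necessary. Two distant equal bumps vanish at two points, and radial
data supported in an annulus may vanish on a sphere [GHV, Theorem 8.2]. One expects that, for concave
data, no closeness to a radial function is needed in any dimension. We do not prove this. It is tied
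to the question, raised in [LMZ], whether $f$ is the only self-similar profile with compact convex
support. We also do not know whether the power of $\alpha$ in Theorem~\ref{thm3} can be taken equal
to one.

\subsection{Main results}

The word {\it solution} refers to the viscosity notion defined in Section~\ref{sec2}. It includes all
limit solutions, and no uniqueness is assumed. The phrase {\it $u$ starts in $B_M$} is also defined
there. For a limit solution it just means that $u_0$ vanishes outside $B_M$. A function is {\it
bell-shaped} if it is nonnegative, radial and nonincreasing in $|x|$. The scaling
$\lambda^{-1}u(\lambda x,\lambda^2t)$ allows us to assume $\int u_0=1$.

Let $\mu=\mu(n)$ be the least positive number for which Kummer's function
$F={}_1F_1(\frac12-\mu;\frac n2+2;\cdot)$ satisfies
\begin{equation}\label{mu}
R^2F'(R^2/4)=(R^2-2n-2)\,F(R^2/4).
\end{equation}
We show in Lemma~\ref{spectrum} that $0<\mu<\min\{\frac12,\frac1{n-1}\}$. Numerically
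$\mu(2)\approx0.40$ and $\mu(3)\approx0.26$; these values are not used.

\begin{theorem}\label{thm1}
Let $M\ge1$ and $0<\theta<1$. There is $\alpha_0=\alpha_0(n,M,\theta)>0$ with the following
property. Let $u$ be a solution of $(P)$ which starts in $B_M$, with $\int u_0=1$. Suppose that
\begin{equation}\label{hyp}
\phi^-\le u_0\le\phi^+,\qquad \int(\phi^+-\phi^-)\le\alpha
\end{equation}
for some bell-shaped $\phi^\pm$ and some $0<\alpha\le\alpha_0$. Then $u$ vanishes at a single point
$X=(x_0,T)$, with $|x_0|\le C\alpha$ and $C^{-1}\le T\le C$. There is a radial classical solution
$v$, with extinction time $T$ and $\Omega_t(v)=B_{r(t)}$, such that the following hold for
$\theta T\le t<T$.
\begin{itemize}
\item[(i)] $\Gamma_t(u)=\{x_0+r(t)(1+\omega(e,t))\,e:\ |e|=1\}$, and for every $k\ge0$
$$\|\omega(\cdot,t)-(T-t)^\mu q\|_{C^k(S^{n-1})}\le C_k\,\alpha\,(T-t)^{\mu+\gamma},$$
where $q$ is a spherical harmonic of degree two with $|q|\le C\alpha$. In particular
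$|\omega|\le C\alpha(T-t)^\mu$.
\item[(ii)] For all $x\in\R^n$,
$$|u(x,t)-v(x-x_0,t)|\le C\alpha\,(T-t)^{\frac12+\mu},\qquad
|u(x,t)-U_X(x,t)|\le C(T-t)^{\frac12+\mu}.$$
\item[(iii)] $u$ is a classical solution, its free boundary is $C^\infty$ in space and time, and
$\Gamma_t(u)$ is strictly convex.
\end{itemize}
Here $\gamma=\gamma(n)>0$, $C=C(n,M,\theta)$ and $C_k=C(n,M,\theta,k)$.
\end{theorem}

Neither the exponent $\mu$ nor the factor $\alpha$ can be improved, even under (\ref{shrink}).

\begin{theorem}\label{thm2}
Let $q\neq0$ be a spherical harmonic of degree two. For small $\delta>0$ there are data
$u_0=\phi_0+\rho$ satisfying (\ref{shrink}), with $\phi_0$ bell-shaped, $|\phi_0-f|\le C\delta$ and
$0\le\rho\le C\delta$, whose limit solution satisfies
$$\Gamma_t(u)=\Big\{x_0+R\sqrt{T-t}\,\Big(1+(T-t)^\mu q_\delta(e)+O\big((T-t)^{\mu+\gamma}\big)\Big)e:\ |e|=1\Big\}$$
as $t\to T$, where $q_\delta=\delta q+O(\delta^2)$.
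\end{theorem}

The perturbation need not be small in any Lebesgue norm. Put
$$\|\rho\|_*=\sup\Big\{\int\rho\,\zeta:\ |\zeta|\le1,\ |\nabla\zeta|\le1\Big\}.$$

\begin{theorem}\label{thm3}
Theorem~\ref{thm1} remains true if (\ref{hyp}) is replaced by $\|u_0-\phi\|_*\le\alpha$ for some
integrable bell-shaped $\phi$, provided that $\alpha$ is replaced by $\alpha^{1/(200(n+1))}$ in the
conclusions.
\end{theorem}

\begin{corollary}\label{cor}
In each of the following cases every limit solution vanishes at a single point $X=(x_0,T)$, has a
smooth strictly convex free boundary for $T/2\le t<T$, and satisfies
$u-U_X=O((T-t)^{1/2+\mu})$.
\begin{itemize}
\item[(a)] $u_0$ is supported in a ball of radius $\varrho$, and $\int u_0\ge C(n)\varrho^{n+1}$.
\item[(b)] $n=2$, $u_0$ is supported in $B_M$, $\int u_0=1$, the angular average of $u_0$ is
bell-shaped, and $u_0$ is periodic in angle with period at most $c(M)$.
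\end{itemize}
\end{corollary}

\noindent{\bf Remark 1.} The data of [AC] satisfy (\ref{hyp}), after scaling, with $C(n,M)\alpha$ in
place of $\alpha$. Indeed, there $u_0$ is positive and superharmonic in $B_1$, and $u_0\le\alpha$
outside $B_1$. If $\bar u_0$ is its spherical average, then $\phi=(\bar u_0-\alpha)_+$ is bell-shaped
and $|u_0-\phi|\le2\alpha$. Take $\phi^\pm=(\phi\pm2\alpha)_+\chi_{B_M}$. In the dyadic notation of
[AC], Theorems~\ref{thm1} and~\ref{thm2} say that without periodicity the best constant is
$h=2^{-\mu}$, whatever $M$ is.

\medskip
\noindent{\bf Remark 2.} For convex hypersurfaces of $\R^n$ moving by mean curvature, the
corresponding exponent is $1/(n-1)$; see \v Se\v sum [S]. Flames therefore become round strictly more
slowly.

\medskip
\noindent{\bf Remark 3.} Periodicity, when present, improves the rate. If $n=2$ and the solution in
Theorem~\ref{thm1} is invariant under the rotation by $2\pi/m$, $m\ge3$, then the oscillation of
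$\omega(\cdot,t)$ is at most $C_m\alpha(T-t)^{m^2/R^2-1}$. This is proved at the end of
Section~\ref{sec7}.

\subsection{Outline of the paper}

Section~\ref{sec2} contains the notion of solution, the comparison principle and the change of
variables. In Section~\ref{sec3} we show that a solution trapped between two nearby classical
solutions is classical. Section~\ref{sec4} gives uniform estimates on radial solutions, and
Section~\ref{sec5} finds the top of the linearized spectrum. The iteration with moving centers is
carried out in Section~\ref{sec6}. Theorems~\ref{thm1} and~\ref{thm2} are proved in
Section~\ref{sec7}, and Theorem~\ref{thm3} and its corollary in Section~\ref{sec8}.

\section{Preliminary lemmas and notations}\label{sec2}

We use freely the maximum principle, the De Giorgi--Nash and Schauder estimates, and short-time
existence for quasilinear parabolic problems with smooth compatible data; see [LSU].

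\medskip
\noindent$\bullet$ $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$ and $Q_r^-(x,t)=B_r(x)\times(t-r^2,t]$. The
center is omitted when it is the origin. We write $\Omega(u)=\{u>0\}$ and $E_t=\{x:(x,t)\in E\}$.

\medskip
\noindent$\bullet$ $H_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ is the heat kernel.

\medskip
\noindent$\bullet$ A {\it solution} in an open subset of $\R^{n+1}$ is a continuous function
$u\ge0$, caloric in $\Omega(u)$, together with a relatively closed set $E\supset\Omega(u)$, with the
following property. Let $u(X)=\psi(X)=0$, where $\psi$ is smooth near $X$.
\begin{itemize}
\item[(V1)] If $X\in E$ and $u\le\psi$ on $E\cap Q_r^-(X)$ for some $r$, then $|\nabla\psi|\ge1$ or
$\psi_t\le\Delta\psi$ at $X$.
\item[(V2)] If $u\ge\psi$ in $Q_r^-(X)$ for some $r$, then $|\nabla\psi|\le1$ or
$\psi_t\ge\Delta\psi$ at $X$.
\end{itemize}
This is a variant of the definition in [K]. The set $E$ plays the part of the function $\chi$ in [W].

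\medskip
\noindent$\bullet$ For the initial value problem we also ask that $u$ be continuous and $E$ closed up
to the initial time, and that $E$ be bounded on bounded time intervals. The maximum principle in
$\Omega(u)$ then gives $u(\cdot,t)\le H_t*u_0$. We say that $u$ {\it starts in} $B_M$ if
$E_0\subset\overline B_M$.

\medskip
\noindent$\bullet$ A function $v\ge0$ is a {\it classical supersolution} if the sets $\Omega_t(v)$ are
bounded smooth domains depending smoothly on $t$, $v$ is smooth on $\overline{\Omega(v)}$,
$v_t\ge\Delta v$ there, and $0<|\nabla v|\le1$ on $\Gamma_t(v)$. For a {\it classical subsolution} we
ask instead that $v_t\le\Delta v$ and $|\nabla v|\ge1$. A {\it classical solution} is both. It is a
solution with $E=\overline{\Omega(v)}$.

\medskip
We quote two results on radial solutions.

\begin{lemma}\label{profile} [CV, Proposition 1.1]
There are $R>0$ and a smooth radial function $f$ on $\overline B_R$, positive in $B_R$, such that
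$$\Delta f-\tfrac12y\cdot\nabla f+\tfrac12f=0,\qquad f(R)=0,\qquad f'(R)=-1 .$$
\end{lemma}

We extend $f$ by zero and write $B=B_R$. Solving the equation by power series gives
\begin{equation}\label{series}
\frac{f(r)}{f(0)}=1-\sum_{k\ge1}c_k\frac{(r^2/4)^k}{(n/2)_k}\quad(r\le R),
\qquad\hbox{where }\ \sum_{k\ge1}c_kx^k=1-\sqrt{1-x}
\end{equation}
and $(b)_k=b(b+1)\cdots(b+k-1)$. All $c_k$ are positive and $\sum c_k=1$. Hence $f$ is decreasing,
and
$$w:=f-y\cdot\nabla f=-2\Delta f>0\quad\hbox{ on }\overline B .$$

\begin{lemma}\label{ghv} [GHV, Theorem 6.6]
If $v$ is a radial classical solution, positive in a ball, with extinction time $T$, then
$(T-t)^{-1/2}v(\sqrt{T-t}\,y,t)\to f(y)$ uniformly as $t\to T$.
\end{lemma}

The barriers in the next proof are of the type used in [P].

\begin{lemma}\label{limit}
Every limit solution is a solution, with $E_0$ contained in the convex hull of the support of $u_0$.
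\end{lemma}

\begin{proof}
Let $E$ be the complement of the set of points of $\R^n\times[0,\infty)$ near which $u_\e/\e\to0$
uniformly. Then $E$ is closed and contains $\Omega(u)$, and $u$ is caloric in $\Omega(u)$. For
$\psi_\e=\e\Phi(\psi/\e)$ we have
\begin{equation}\label{comp}
\partial_t\psi_\e-\Delta\psi_\e+\e^{-1}\beta(\psi_\e/\e)
=\Phi'\,(\psi_t-\Delta\psi)+\e^{-1}\big(\beta(\Phi)-\Phi''|\nabla\psi|^2\big).
\end{equation}

1. Suppose that (V1) fails at $X$. Add $|\cdot-X|^4$ to $\psi$ and subtract a small constant. Since
$E$ is closed, there is then an open cylinder $Q\ni X$ on which $\psi_t>\Delta\psi$ and
$|\nabla\psi|^2\le\lambda<1$, such that $\psi(X)<0$ and $u<\psi$ on $E\cap\partial_pQ$. Here
$\partial_p$ denotes the parabolic boundary. For small $\eta>0$ let $\Phi\in C^{1,1}(\R)$ equal $\eta$
on $(-\infty,0]$ and solve $\Phi''=k\beta(\Phi)$ on $(0,\infty)$, where $k=(2\int_\eta^1\beta)^{-1}$.
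Then $k\lambda\le1$, and $\Phi'=1$ where $\Phi\ge1$. So $\psi_\e$ is a supersolution of $(P_\e)$ in
$Q$, $\psi_\e\ge\eta\e$, and $\psi_\e\to\psi_+$ uniformly.

For small $\e$ we have $u_\e<\psi_\e$ near $E\cap\partial_pQ$, and $u_\e\le\eta\e$ on the rest of
$\partial_pQ$. Hence $u_\e\le\eta\e$ in $Q\cap\{\psi<0\}$. As $\eta$ is arbitrary, $X\notin E$, a
contradiction.

2. Suppose that (V2) fails at $X$. In the same way we arrange that $\psi_t<\Delta\psi$ and
$|\nabla\psi|^2\ge\lambda>1$ in $Q$, that $\psi<u$ on $\partial_pQ$, and that $\psi(X)>0$. Let
$\Phi''=\beta(\Phi)/\lambda$ on $\R$, with $\Phi(s)=s$ for $s\ge1$. Then $\Phi'\ge\sqrt{1-1/\lambda}$.
So $\psi_\e$ is a subsolution, and it converges uniformly to a function which equals $\psi$ where
$\psi\ge0$ and is negative elsewhere. Comparison gives $u(X)\ge\psi(X)>0$, a contradiction.

3. Let the support of $u_0$ lie in $\{x\cdot e<b\}$, $|e|=1$. The function
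$\psi=(e^{c(b+ct-x\cdot e)}-1)/2c$ is caloric, and $|\nabla\psi|=\frac12+c\psi$. For large $c$ it
exceeds $\max u_0+1$ near the support of $u_0$. With $\Phi$ as in step 1, (\ref{comp}) shows that
$\psi_\e$ is a supersolution for small $\e$. So $u_\e\le\psi_\e$ and
$E_t\subset\{x\cdot e\le b+ct\}$. This proves the remaining assertions.
\end{proof}

\begin{lemma}\label{cp}
Let $u$ be a solution for $a\le t\le b$. Let $Q=D\times(a,b]$ with $D\subset\R^n$ open, and let $\psi$
be continuous on $\overline Q$ and smooth near $Q\cap\{\psi\ge0\}$.
\begin{itemize}
\item[(i)] Suppose $\psi_t>\Delta\psi$ where $\psi\ge0$, and $|\nabla\psi|<1$ where $\psi=0$. If
$u<\psi$ on $E\cap\partial_pQ$, then $u<\psi$ on $E\cap Q$.
\item[(ii)] Suppose $\{\psi\ge0\}$ is bounded, $\psi_t<\Delta\psi$ there, and $|\nabla\psi|>1$ where
$\psi=0$. If $\psi<u$ on $\partial_pQ$, then $\psi<u$ in $Q$.
\item[(iii)] If $v$ is a classical supersolution and $u<v$ on $E_a$ at time $a$, then $u\le v$ and
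$E_t\subset\Omega_t(v)$. If $v$ is a classical subsolution and $v<u$ on $\overline{\Omega_a(v)}$ at
time $a$, then $v\le u$.
\end{itemize}
\end{lemma}

\begin{proof}
Every point $(x_1,t_1)\in E$ with $t_1>a$ is a limit of points of $E$ with earlier times, since
otherwise the test function $t-t_1$ violates (V1). So if (i) fails, then at the first time of failure
$\psi$ touches $u$ from above on $E$. The heat equation excludes a contact point with $u>0$, and (V1)
excludes one with $u=0$. Part (ii) follows in the same way from (V2). For (iii), note that
$|\nabla v|\le1+Cv$ in $\Omega(v)$ for a supersolution, and $|\nabla v|\ge1-Cv$ for a subsolution.
Apply (i) to $(1-\sigma)v-\sigma^2(1+b-t)$ and (ii) to $(1+\sigma)v-\sigma^2(1+t-a)$, and let
$\sigma\to0$.
\end{proof}

We call a classical sub- or supersolution $u$ {\it star-shaped} if $u-x\cdot\nabla u>0$ on
$\overline{\Omega(u)}$. Then $u(\lambda y,t)/\lambda$ has negative derivative in $\lambda$ as long as
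$\lambda y\in\overline{\Omega_t(u)}$. So there is a unique smooth function $G=G_u$ such that
\begin{equation}\label{G}
e^{G(y,t)}y\in\overline{\Omega_t(u)},\qquad u\big(e^{G(y,t)}y,t\big)=e^{G(y,t)}f(y)
\qquad(y\in\overline B).
\end{equation}
The free boundary is the image of $\partial B$. Put $J=1+y\cdot\nabla G$ and
$N_{ij}=\delta_{ij}-G_iy_j/J$. Differentiating (\ref{G}) gives, at $x=e^Gy$,
$$u-x\cdot\nabla u=\frac{e^Gw}J,\qquad u_t=\frac{e^Gw}J\,G_t,\qquad
\nabla u=\nabla f+\frac wJ\nabla G,\qquad \partial_{x_i}=e^{-G}N_{ij}\partial_{y_j}.$$
Conversely, every smooth $G$ with $J>0$ defines a star-shaped function $u$ through (\ref{G}). On
$\partial B$ we have $w=R$ and $\nabla f=-\nu$, where $\nu$ is the outer normal. Hence $(P)$ becomes
\begin{equation}\label{eqG}
G_t=e^{-2G}\mathcal A[G]\ \hbox{ in }B,\qquad
1+R\,\partial_\nu G=\sqrt{1+R^2|\nabla_{\rm tan}G|^2}\ \hbox{ on }\partial B,
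\end{equation}
where
$$\mathcal A[G]=\frac JwN_{ij}\partial_j\Big(f_i+\frac wJG_i\Big)=N_{ij}N_{ik}G_{jk}+b(y,\nabla G)$$
with $b$ smooth. Supersolutions of $(P)$ correspond to the sign $\ge$ in both parts of (\ref{eqG}),
and subsolutions to $\le$. Also $u\le\tilde u$ if and only if $G_u\le G_{\tilde u}$. Since
$dx=e^{nG}J\,dy$,
\begin{equation}\label{mass}
(n+1)\int u\,dx=\int(u-x\cdot\nabla u)\,dx=\int_Be^{(n+1)G}w\,dy .
\end{equation}

We say that a family of star-shaped classical solutions has {\it uniform bounds} on $[a,b]$ if the
functions $G$ are bounded in each $C^k(\overline B\times[a,b])$ and $J\ge c>0$. In such a family
$\|u-\tilde u\|_\infty$ and $\|G_u-G_{\tilde u}\|_\infty$ are comparable at each time, because the
derivative of $u(\lambda y,t)/\lambda$ lies between two negative constants.

\begin{lemma}\label{diff}
Let $u$ and $\tilde u$ have uniform bounds on $[a,b]$, and let $z=G_u-G_{\tilde u}$. For $\eta>0$ and
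$k\ge0$,
$$\|z\|_{C^k(\overline B\times[a+\eta,b])}\le C\sup_{a\le t\le b}\|z(\cdot,t)\|_{L^1}
\le C'\|z(\cdot,a)\|_\infty ,$$
with constants depending on $k$, $\eta$, $b-a$ and the bounds.
\end{lemma}

\begin{proof}
By (\ref{eqG}), $z$ solves a linear uniformly parabolic equation with a homogeneous oblique boundary
condition, and the coefficients are bounded in each $C^k$. The second inequality is the maximum
principle. Schauder estimates give
$$\|\nabla z(\cdot,t)\|_\infty\le C(t-a)^{-1/2}\sup_{(a+t)/2\le t'\le t}\|z(\cdot,t')\|_\infty .$$
Insert this in $\|z\|_\infty\le C\varrho\|\nabla z\|_\infty+C\varrho^{-n}\|z\|_{L^1}$, with
$\varrho=c(t-a)^{1/2}$ and $c$ small. This bounds $\sup_t(t-a)^{n/2}\|z(\cdot,t)\|_\infty$ by
$C\sup_t\|z(\cdot,t)\|_{L^1}$. Schauder estimates then give the first inequality.
\end{proof}

\section{Regularity of a trapped solution}\label{sec3}

We say that $u$ is {\it $d$-close} to a function $P$ in a set $Q$ if
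$$u\ge P-d\ \hbox{ in }Q,\qquad u\le P+d\ \hbox{ in }E\cap Q .$$
That flatness implies regularity is due to Andersson and Weiss [AW], for domain variation solutions.
We need a version for the present class, with bounds on all derivatives, so we include a proof. It
follows the linearization scheme of De Silva [DS], with the half-relaxed limits of Barles and Perthame
[BP] in place of a Harnack inequality.

\begin{lemma}\label{flat}
There is $d_0=d_0(n)>0$ with the following property. Let $u$ be a solution which is $d_0$-close to
$x_n$ in $Q_1$. Then in $Q_{1/8}$ we have $E=\overline{\Omega(u)}$, the free boundary is a smooth graph
in the direction $e_n$, and $|\nabla u|=1$ on it. The $C^k$ norms of the graph, and of $u$ on
$\overline{\Omega(u)}\cap Q_{1/8}$, are at most $C(n,k)$.
\end{lemma}

\begin{proof}
For a unit vector $\nu$ and a symmetric matrix $A$ having $\nu$ as an eigenvector, put
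$$P_{\nu,A}=x\cdot\nu+\tfrac12x\cdot Ax+t\,{\rm tr}A .$$
This polynomial is caloric, and in $Q_1$
\begin{equation}\label{gradP}
|\nabla P_{\nu,A}|^2=1+O\big(|A||P_{\nu,A}|+|A|^2\big).
\end{equation}

{\it Claim. There are dimensional constants $r\in(0,\frac18)$, $\eta$ and $C$ such that the following
holds. Let $0\in E$, $u(0)=0$, and let $u$ be $d$-close to $P_{\nu,A}$ in $Q_1$, with $d\le\eta$ and
$|A|^2\le\eta d$. Then $u$ is $r^{5/2}d$-close in $Q_r$ to some $P_{\nu',A'}$ with
$|\nu'-\nu|+|A'-A|\le Cd$.}

\smallskip
1. The constants $r$ and $C$ are fixed in step 3. Suppose that there are counterexamples $u_j$, $E_j$,
$P_j=P_{e_n,A_j}$ with $d_j\to0$ and $|A_j|^2=o(d_j)$. On $E_j$ put $z_j=(u_j-P_j)/d_j$, so that
$|z_j|\le1$. We have $\{P_j>d_j\}\subset\Omega(u_j)\subset E_j\subset\{P_j\ge-d_j\}$. Along a
subsequence, $z_j$ converges locally uniformly in $Q_1\cap\{x_n>0\}$ to a caloric function.

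For $X\in Q_1\cap\{x_n\ge0\}$ let $z^*(X)$ and $z_*(X)$ be the largest and the smallest limit point of
$z_j(X_j)$, over all sequences $E_j\ni X_j\to X$. These functions are upper and lower semicontinuous
respectively, and they agree for $x_n>0$.

We shall use the following observation. Let $\psi$ be increasing in $x_n$, and let $\psi\le u_j$ on
the part of $E_j$ in a fixed box centered on $\{x_n=0\}$. Then for large $j$ we have $\psi\le u_j$ in
the whole box. Indeed, moving upwards from a point outside $E_j$, we first meet $E_j$ inside the box,
at a zero of $u_j$.

2. Let $\varphi$ be smooth and let $z^*-\varphi$ have a strict local maximum, relative to
$\{x_n\ge0\}$, at $X\in\{x_n=0\}$. Along a subsequence, $\psi_j=P_j+d_j(\varphi+a_j)$ touches $u_j$ from
above on $E_j$ at points $X_j\to X$, where the constants $a_j$ are bounded. If $u_j(X_j)>0$, then
$\varphi_t\le\Delta\varphi$ at $X_j$. If $u_j(X_j)=0$, then $|P_j(X_j)|\le d_j$, and (\ref{gradP}) gives
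$$|\nabla\psi_j(X_j)|^2=1+2d_j\partial_n\varphi(X)+o(d_j).$$
By (V1) we conclude that $\varphi_t\le\Delta\varphi$ or $\partial_n\varphi\ge0$ at $X$. By (V2) and the
observation above, $z_*$ has the corresponding property with reversed inequalities.

It follows that the even extension of $z^*$ is a viscosity subsolution of the heat equation in $Q_1$.
To see this at a point of $\{x_n=0\}$, we may assume that the test function $\varphi$ is even in $x_n$
and that the maximum is strict. Then $\varphi-\sigma x_n$ has normal derivative $-\sigma<0$ on
$\{x_n=0\}$. So $\varphi_t\le\Delta\varphi$ at the nearby maximum point of $z^*-\varphi+\sigma x_n$ in
$\{x_n\ge0\}$, and we let $\sigma\to0$. Likewise the even extension of $z_*$ is a supersolution.

Thus in $Q_{1/2}$ the function $z^*$ lies below the Poisson integral of its boundary values, and $z_*$
lies above the Poisson integral of its own. The two integrals coincide, since $\{x_n=0\}$ has zero
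caloric measure in $\partial_pQ_{1/2}$. Hence $z^*=z_*=:z$ is caloric and even in $Q_{1/2}$, and
$z_j-z\to0$ uniformly on $E_j\cap Q_{1/4}$.

3. We have $z(0)=0$ and $|z|\le1$. So $z=\xi\cdot x+\frac12x\cdot Sx+t\,{\rm tr}S+O(r^3)$ in $Q_{2r}$,
where $|\xi|+|S|\le C(n)$, $\xi_n=0$, and $e_n$ is an eigenvector of $S$. Let
$\nu_j'=(e_n+d_j\xi)/|e_n+d_j\xi|$. Let $O_j=I+O(d_j)$ be a rotation taking $e_n$ to $\nu'_j$, and let
$A_j'=O_j(A_j+d_jS)O_j^T$. Then
$$|u_j-P_{\nu'_j,A'_j}|\le d_j\big(C(n)r^3+o(1)\big)\quad\hbox{ on }E_j\cap Q_{2r}.$$
By the observation in step 1, the lower bound extends to all of $Q_r$. If
$C(n)r^3\le\frac12r^{5/2}$ we reach a contradiction. The Claim is proved.

4. Let $X\in E\cap Q_{1/2}$ with $u(X)=0$. We apply the Claim repeatedly to the rescalings of $u$
about $X$, starting with $A=0$. After $j$ steps the rescaled closeness is $4d_0r^{3j/2}$, and the
rescaled matrix has norm at most $Cd_0r^j$. So the hypotheses persist if $d_0$ is small. In the limit we
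obtain a polynomial $P_X=P_{\nu,A}(\cdot-X)$ with $|\nu-e_n|+|A|\le Cd_0$, to which $u$ is
$Cd_0\varrho^{5/2}$-close in $Q_\varrho(X)$ for all $\varrho\le1/2$. In particular
$X\in\overline{\Omega(u)}$, and the free boundary is a graph.

The polynomials of two such points at parabolic distance $\varrho$ differ by $O(d_0\varrho^{5/2})$ on
a nearby cube of comparable size in $\Omega(u)$. This controls the differences of their coefficients.
If $Y\in\Omega(u)$ has distance $\varrho$ from the free boundary, attained at $X$, then $u-P_X$ is
caloric and $O(d_0\varrho^{5/2})$ in $Q_\varrho(Y)$. By interior estimates, these two facts bound
$u-x_n$ by $Cd_0$ in the parabolic H\"older space $C^{2+1/2}(\overline{\Omega(u)}\cap Q_{1/4})$. On the
free boundary $|\nabla u|=|\nu|=1$.

Finally define $h$ by $u(y',h(y,t),t)=y_n$, as in [KN]. This $C^{2+1/2}$ function solves a quasilinear
uniformly parabolic equation in $\{y_n>0\}$, with the oblique condition
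$\partial_nh=\sqrt{1+|\nabla'h|^2}$ on $\{y_n=0\}$. Schauder estimates for its difference quotients give
the bounds on all derivatives.
\end{proof}

\begin{lemma}\label{trap}
Let $v^\pm$ be star-shaped classical solutions with uniform bounds on $[a,b]$, and let $\eta>0$. Let
$u$ be a solution with $v^-\le u\le v^+$ and $E_t\subset\overline{\Omega_t(v^+)}$. Suppose that
$d=\sup(G_{v^+}-G_{v^-})$ is small, depending on $\eta$ and the bounds. Then on $[a+\eta,b-\eta]$ the
function $u$ is a star-shaped classical solution, $E=\overline{\Omega(u)}$, and
$\|G_u-G_{v^+}\|_{C^k}\le C_kd$ for all $k$.
\end{lemma}

\begin{proof}
We have $v^+-v^-\le Cd$. So in a cube of radius $\varrho$ about a free boundary point of $v^+$, the
function $u$ is $C(\varrho^2+d)$-close to an affine function of $x$ with unit gradient. Fix $\varrho$
small and then take $d$ small. Lemma~\ref{flat} applies in each such cube after rescaling. Away from
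these cubes, either $u$ is caloric or we are outside $E$. Thus $u$ is classical on
$[a+\eta/2,b-\eta]$, with bounds on all derivatives.

By interpolation $|\nabla u-\nabla v^-|\le Cd^{1/2}$ in $\Omega(v^-)$, and each point of $\Omega_t(u)$
is within distance $Cd$ of $\Omega_t(v^-)$. Hence $u-x\cdot\nabla u\ge c$, and $u$ has uniform bounds.
Since $G_{v^-}\le G_u\le G_{v^+}$, Lemma~\ref{diff} completes the proof.
\end{proof}

\section{Uniform estimates on radial solutions}\label{sec4}

Let $\mathcal R$ be the class of bell-shaped data $v_0$ with $\frac12\le\int v_0\le2$ and the following
properties. The positive set is a ball of radius less than $M+1$, $v_0$ is smooth on its closure, and
$v_0$ is harmonic near its boundary, with $|\nabla v_0|=1$ on the boundary. The constants in this
section do not depend on the derivatives or on the maximum of $v_0$.

\begin{lemma}\label{radial}
For $v_0\in\mathcal R$ there is a bell-shaped classical solution $v$ on $[0,T_v)$ which vanishes at
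$T_v$. With constants depending on $n$ and $M$, we have $c\le T_v\le C$ and
\begin{equation}\label{masst}
c\,t^{n(n-1)/2}(T_v-t)^n\le\int v(\cdot,t)\le C(T_v-t).
\end{equation}
For each $\eta>0$ these solutions are star-shaped and have uniform bounds on $[\eta,T_v-\eta]$,
depending only on $n$, $M$ and $\eta$.
\end{lemma}

\begin{proof}
For radial functions (\ref{eqG}) is a Neumann problem. The data are compatible to all orders, because
$v_0$ is a stationary solution near its free boundary. Let $[0,T_v)$ be the maximal interval of
existence. Write $\Omega_t(v)=B_{\sigma(t)}$ and $m(t)=\int v(\cdot,t)$.

1. We have $v\le H_t*v_0\le Ct^{-n/2}$, and so $m\le Ct^{-n/2}\sigma^n$. The free boundary condition
gives
\begin{equation}\label{mprime}
m'=-|\partial B_1|\,\sigma^{n-1}.
\end{equation}
Hence $(m^{1/n})'\le-ct^{(n-1)/2}$. This gives $T_v\le C$ and the lower bound in (\ref{masst}).

2. Let $h=H_t*(|x|-M-1)_+$, so that $0<h_r\le1$ for $r,t>0$. Both $-v_r$ and $h_r$ solve
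$p_t=p_{rr}+\frac{n-1}rp_r-\frac{n-1}{r^2}p$ and vanish at $r=0$. Also $-v_r\ge h_r$ at $t=0$ and at
$r=\sigma(t)$. Therefore
\begin{equation}\label{nondeg}
-v_r\ge h_r\quad\hbox{ in }\Omega(v).
\end{equation}
So $v$ is bell-shaped, and $v(M+2,t)\le C$ because $m\le2$. Since $h_r\ge c$ for $r\ge M+2$ and
$t\le C$, we get $\sigma\le C$.

3. The function $(t-t_0)(|\nabla v|^2-1)+v^2/2$ is subcaloric in $\Omega(v)$ for $t>t_0$, and it
vanishes on the free boundary. Hence $|\nabla v|\le C(\eta)$ for $t\ge\eta$.

4. Consider the times at which $t\ge\eta$ and $m(t)\ge\eta$. As $v$ and $\sigma$ are bounded, there are
$r_0,c_0>0$ such that $v(r_0,t)\ge c_0$. By steps 2 and 3, $c\le-v_r\le C$ where $0<v<c_0$. There we
define $\varrho(\xi,t)$ by $v(\varrho,t)=\xi$, and find that $p=\varrho_\xi$ satisfies
$$p_t=(p^{-2}p_\xi)_\xi+(n-1)\varrho^{-2}p,\qquad p(0,t)=-1,\qquad c\le-p\le C .$$
The De Giorgi--Nash and Schauder estimates bound all derivatives of $\varrho$ for $\xi\le c_0/2$ and
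$t\ge2\eta$. Interior estimates apply where $v\ge c_0/4$. Also $v-rv_r\ge c$. So $v$ has uniform bounds
at the times when $t\ge2\eta$ and $m\ge\eta$.

By maximality, it follows that $m(t)\to0$ as $t\to T_v$, and then $v\to0$ uniformly by step 3. Now
(\ref{mprime}) and $\sigma\le C$ give the upper bound in (\ref{masst}), and thus $T_v\ge c$. The last
assertion follows from step 4 and the lower bound in (\ref{masst}).
\end{proof}

\noindent$\bullet$ Let $X=(x_0,T)$ and $\tau>0$. We say that $u$ is {\it $\delta$-round at $(X,\tau)$}
if at the time $t=T-\tau$
\begin{equation}\label{round}
U_{(x_0,T-\delta\tau)}\le u\le U_{(x_0,T+\delta\tau)},\qquad
E_t\subset\overline{\Omega_t(U_{(x_0,T+\delta\tau)})}.
\end{equation}
Since $w>0$, any increase of $\delta$ separates these functions strictly. So by Lemma~\ref{cp},
(\ref{round}) continues to hold for $T-\tau\le t<T+\delta\tau$.

\begin{lemma}\label{entry}
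For each $\delta>0$ there is $\tau_*=\tau_*(n,M,\delta)>0$ such that every solution in
Lemma~\ref{radial} is $\delta$-round at $((0,T_v),\tau)$ for some $\tau\in[\tau_*,T_v/2]$.
\end{lemma}

\begin{proof}
Suppose that $v_j$ is a counterexample for $\tau_*=1/j$. By Lemma~\ref{radial}, along a subsequence
$T_{v_j}\to T$ and $G_{v_j}\to G_v$ smoothly on compact subsets of $(0,T)$. Here $v$ is a bell-shaped
classical solution, and its extinction time is $T$ by (\ref{masst}). It suffices to show that
$G_v(\cdot,t)-\frac12\log(T-t)\to0$ uniformly as $t\to T$. This follows from Lemma~\ref{ghv} once we
know that $\limsup\sigma(t)/\sqrt{T-t}\le R$.

The function $p=-r^{n-1}v_r$ solves $p_t=p_{rr}-\frac{n-1}rp_r$. Consider the region
$\frac R2\sqrt{T-t}<r<\sigma(t)$, $t>t_0$, with $t_0$ close to $T$. On its parabolic boundary
$p\ge c(T-t)^{(n-1)/2}$, by Lemma~\ref{ghv}, interior estimates and the free boundary condition. By the
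minimum principle the same bound holds inside. So the rescaled function in Lemma~\ref{ghv} has radial
derivative at most $-c|y|^{1-n}$ on the part of its positive set where $|y|\ge R/2$. Its value at
$|y|=R$ tends to zero, and the bound on $\sigma$ follows.
\end{proof}

\section{The linearized problem}\label{sec5}

Let $X=(x_0,T)$, and suppose that $u(x_0+\cdot,\cdot)$ is star-shaped, with function $G$. Put
$$g^X(y,s)=G(y,T-e^{-s})+s/2 .$$
Then $g^X=0$ for $u=U_X$. In general $g=g^X$ solves
\begin{equation}\label{eqg}
g_s=\tfrac12+e^{-2g}\mathcal A[g],
\end{equation}
with the boundary condition in (\ref{eqG}). Using $\Delta f=-w/2$ and $\nabla w=-D^2f\,y$, we find that
the linearization at $g=0$ is
$$g_s=\cL g:=\Delta g+\Big(\frac{2\nabla w}w-\frac y2\Big)\cdot\nabla g+g,\qquad
\partial_\nu g=0\ \hbox{ on }\partial B .$$
The operator $\cL$ is self-adjoint in $L^2(B,w^2e^{-|y|^2/4}dy)$ and has compact resolvent. It is known
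that only translations give nonnegative eigenvalues, see [BHL] and [LMZ]. We need to know which stable
mode is the slowest. The function used in step 1 below also appears in [LMZ].

\begin{lemma}\label{spectrum}
The three largest distinct eigenvalues of $\cL$ are $1$, $\frac12$ and $-\mu$, where $\mu$ is given by
(\ref{mu}) and $0<\mu<\min\{\frac12,\frac1{n-1}\}$. The eigenspaces are spanned, respectively, by $1$,
by the functions $f_i/w$, and by the functions $\varphi_q=\chi(|y|)\,q(y/|y|)$. Here $q$ ranges over the
spherical harmonics of degree two, and $\chi(R)=1$.
\end{lemma}

\begin{proof}
Let $L=\Delta-\frac12y\cdot\nabla+\frac12$ and $D=R^2-2n$. Differentiating $Lf=0$ gives
$Lf_i=\frac12f_i$, $Lf_{ij}=f_{ij}$ and $Lw=w$. So $\cL(V/w)=(LV)/w$, and the Neumann condition for
$V/w$ reads
$$V_r=aV\ \hbox{ on }\partial B,\qquad a=-f''(R)=\frac{D+2}{2R}.$$
Green's formula for $L$ is always taken with the weight $e^{-|y|^2/4}$.

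We separate variables. Let $\lambda_{l,1}>\lambda_{l,2}>\cdots$ be the eigenvalues of angular degree
$l$. They decrease strictly with $l$. The functions $w$ and $f_i$ satisfy the boundary condition, and
their radial parts have one sign. So $\lambda_{0,1}=1$ and $\lambda_{1,1}=\frac12$. Put
$\mu=-\lambda_{2,1}$, and let $V_2$ be the eigenfunction with positive radial part and angular part
$y_1y_2/r^2$. Its radial part is a multiple of $r^2\,{}_1F_1(\frac12-\mu;\frac n2+2;r^2/4)$, and for
such a function the boundary condition is (\ref{mu}). It remains to prove the bounds on $\mu$, and that
$\lambda_{0,2}<-\frac12$.

\smallskip
1. {\it Proof of $\mu>0$.} At $r^2=2n$ the series (\ref{series}) exceeds $1-\sum c_k=0$. So $D>0$. The
function
$$V=2f_{12}-y_1f_2=\psi(r)\,\frac{y_1y_2}{r^2},\qquad \psi=-\frac{2n}rf'-f,$$
satisfies $LV=0$. By (\ref{series}), $\psi$ is increasing and $\psi(0)=0$. Also
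$\psi'(R)-a\psi(R)=D/R^2>0$. Green's formula gives
$$\mu\int_BVV_2\,e^{-|y|^2/4}=\int_{\partial B}V_2\,(V_r-aV)\,e^{-|y|^2/4}>0 .$$

2. {\it Upper bounds on $\mu$.} Let $\varphi=-f'/w$, normalized in the weighted $L^2$ space of $\cL$.
Since $\lambda_{1,1}=\frac12$, we have $\int(\varphi'^2+(n-1)\varphi^2/r^2)=\frac12$ with that weight.
Using $\varphi$ as a test function in degree two gives
$$1+\mu\le\int\Big(\varphi'^2+2n\frac{\varphi^2}{r^2}\Big)<\frac n{n-1}.$$
So $\mu<1/(n-1)$, which settles the case $n\ge3$.

Let $n=2$ and $r^2=6$. The factors $(r^2/4)^k/(n/2)_k$ are $\frac32,\frac98,\frac9{16}$ for $k=1,2,3$,
and at most $\frac{27}{128}$ for $k\ge4$. Since $c_1,c_2,c_3=\frac12,\frac18,\frac1{16}$, the sum in
(\ref{series}) is at most $2031/2048$. Thus $D>2$. The function $V=y_1y_2$ satisfies $LV=-\frac12V$, and
$V_r-aV=\frac{2-D}{2R}V$ on $\partial B$. Green's formula with $V_2$ now gives $\mu<\frac12$.

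\smallskip
3. {\it Proof of $D^2+4D<8n$.} Let $\langle\cdot\rangle$ be the average over $B$ with the weight
$fe^{-|y|^2/4}$. By Green's formula, $\langle LV\rangle$ is a fixed multiple of $V(R)$ for radial $V$.
Taking $V=1$ shows that $\langle LV\rangle=\frac12V(R)$. For $\xi=r^2-2n$ we have
$$L\xi=-\tfrac12\xi,\qquad L(\xi^2)=-\tfrac32\xi^2+8\xi+16n .$$
Hence $\langle\xi\rangle=-D$ and $\frac32\langle\xi^2\rangle=16n-8D-\frac12D^2$. The inequality follows
from $\langle\xi^2\rangle>\langle\xi\rangle^2$.

\smallskip
4. {\it Proof of $\lambda_{0,2}<-\frac12$.} Suppose not. The second radial eigenfunction $V$ has a
single zero $r_0\in(0,R)$, and we take $V>0$ on $(r_0,R]$. Sturm's comparison with $\xi$ gives
$r_0^2\ge2n$. With $p=r^{n-1}e^{-r^2/4}$,
$$0\ge-\big(\tfrac12+\lambda_{0,2}\big)\int_{r_0}^RV\xi\,p\,dr
=\big(pV(\xi'-a\xi)\big)(R)+\big(p\,\xi V'\big)(r_0).$$
The last term is nonnegative, and $(\xi'-a\xi)(R)=(4R^2-D^2-2D)/2R>0$ by step 3. This is a
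contradiction.
\end{proof}

\noindent$\bullet$ From now on $\|\cdot\|$ is the norm of $C(\overline B)$. Let $\Pi_+$ be the spectral
projection for the eigenvalues $1$ and $\frac12$, let $\Pi_-=I-\Pi_+$, and let $\Pi_\mu$ be the
projection for $-\mu$.

\medskip
By Lemma~\ref{spectrum} and parabolic smoothing, there is $\mu_*>\mu$ such that for $s\ge0$
\begin{equation}\label{semi}
\|e^{s\cL}\Pi_-\|\le Ce^{-\mu s},\qquad \|e^{s\cL}(\Pi_--\Pi_\mu)\|\le Ce^{-\mu_*s}.
\end{equation}
Fix $K_0=K_0(n)$ so that, for $s\ge0$,
\begin{equation}\label{Psi}
\Psi=e^{K_0s}(1+|y|^2)\quad\hbox{ satisfies }\quad \Psi_s-\cL\Psi\ge1,\quad\partial_\nu\Psi\ge1 .
\end{equation}
Using $\Psi$ as a barrier, we get for every smooth $z$ and $0\le s\le\ell$
\begin{equation}\label{duh}
\|z(s_0+s)-e^{s\cL}z(s_0)\|\le C_\ell\sup_{[s_0,s_0+\ell]}
\big(\|z_s-\cL z\|+\|\partial_\nu z\|_{C(\partial B)}\big).
\end{equation}

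\section{Improvement of roundness with moving centers}\label{sec6}

In this section we show that roundness at a single scale determines the asymptotic behavior of a
solution. We translate and rescale so that this scale is $((0,0),1)$; thus the solution is given from
time $-1$ on. Only times before extinction are used. The constants depend on $n$ alone, unless a
subscript says otherwise.

\begin{lemma}\label{iterate}
Let $\mu'=3\mu/4$. If $\delta$ is small and $u$ is $\delta$-round at $((0,0),1)$, then $u$ vanishes at a
single point $X=(x_0,T)$ with $|X|\le C\delta$. It is classical for $-e^{-1/2}\le t<T$, and
$$\|g^X\|_{C^k(\overline B\times[s,s+1])}\le C_k\,\delta\,e^{-\mu's}\qquad(s\ge1).$$
\end{lemma}

\begin{proof}
Let $\ell\ge3$ be a constant to be chosen, and let $\delta$ be small depending on $\ell$. The solution
is trapped between $U_{(0,-\delta)}$ and $U_{(0,\delta)}$. By Lemma~\ref{trap}, $g=g^{(0,0)}$ is defined
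for $\frac12\le s\le\ell+3$, and its $C^k$ norm there is at most $C_{k,\ell}\delta$. Moreover
$|e^{2g}-1|\le\delta e^s$, so that $\|g(1)\|\le C\delta$. By (\ref{eqg}) and (\ref{duh}),
\begin{equation}\label{lin}
\|g(\ell)-e^{(\ell-1)\cL}g(1)\|\le C_\ell\delta^2 .
\end{equation}

Next we compute the effect of a change of center. By (\ref{G}), the derivatives of $g^X$ with respect
to $x_0$ and $T$ are $\nabla u$ and $u_t$, each divided by $u-(x-x_0)\cdot\nabla u$. For $u=U_{(0,0)}$
and $X=0$ they equal $e^{s/2}\nabla f/w$ and $-e^s/2$. Put
$$Z_X(y,s)=e^{s/2}\,\frac{x_0\cdot\nabla f}w-\frac T2e^s .$$
For small $X$ and $X'$ and for $1\le s\le\ell+2$, it follows that
\begin{equation}\label{center}
\|g^{X'}-g^X-Z_{X'-X}\|_{C^k}\le C_{k,\ell}\,(\delta+|X|+|X'|)\,|X'-X| .
\end{equation}

The function $Z_X$ solves the linearized problem, and $X\mapsto Z_X(\cdot,s)$ is an isomorphism onto
the range of $\Pi_+$. Choose $X_1$ with $Z_{X_1}(\cdot,1)=-\Pi_+g(1)$. Then $|X_1|\le C\delta$. By
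(\ref{lin}), (\ref{center}) and (\ref{semi}),
$$\|g^{X_1}(\ell)\|\le\|e^{(\ell-1)\cL}\Pi_-g(1)\|+C_\ell\delta^2\le Ce^{-\mu\ell}\delta+C_\ell\delta^2 .$$
Fix $\ell$ large and then take $\delta$ small. We obtain that $u$ is $e^{-\mu'\ell}\delta$-round at
$(X_1,e^{-\ell})$.

We now rescale and repeat. This gives points $X_j=(x_j,T_j)$ such that $u$ is $\delta_j$-round at
$(X_j,e^{-j\ell})$, where $\delta_j=e^{-\mu'j\ell}\delta$, and
$$|x_{j+1}-x_j|\le C\delta_je^{-j\ell/2},\qquad |T_{j+1}-T_j|\le C\delta_je^{-j\ell}.$$
So $X_j$ converges to a point $X$, which is the extinction point by (\ref{round}). At the $j$-th scale
the rescaled distance from $X_j$ to $X$ is at most $C\delta_j$. Hence (\ref{center}) bounds the $C^k$
norm of $g^X$ by $C_k\delta_j$ for $j\ell+1\le s\le(j+1)\ell+2$.
\end{proof}

\begin{proposition}\label{stable}
There are $\delta_*,\gamma>0$ with the following property. Let $u$ and $\tilde u$ be $\delta$-round at
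$((0,0),1)$, with $\delta\le\delta_*$. Let $X$ and $\tilde X$ be their extinction points, and put
$$z=g_u^X-g_{\tilde u}^{\tilde X},\qquad d=\sup\{|u-\tilde u|(x,t):\ x\in\R^n,\ -e^{-1/2}\le t\le-e^{-3}\}.$$
Then $|X-\tilde X|\le Cd$, and there is a spherical harmonic $q$ of degree two, with $|q|\le Cd$, such
that
\begin{equation}\label{expand}
\|z(s)-e^{-\mu s}\varphi_q\|_{C^k(\overline B)}\le C_k\,d\,e^{-(\mu+\gamma)s}\qquad(s\ge2).
\end{equation}
Moreover $\|\varphi_q-e^{2\mu}\Pi_\mu z(2)\|\le C\delta d$.
\end{proposition}

\begin{proof}
Write $z_j=z(j)$ and $S=e^{\cL}$. By Lemma~\ref{diff}, applied after rescaling, the $C^k$ norm of $z$ on
$\overline B\times[j,j+1]$ is at most $C_k\|z_{j-1}\|$ for $j\ge2$. Subtract the two problems
(\ref{eqg}). By Lemma~\ref{iterate}, both $z_s-\cL z$ and $\partial_\nu z$ are bounded by
$C\delta e^{-\mu's}\|z(s)\|_{C^2}$. So (\ref{duh}) gives
\begin{equation}\label{rec}
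z_{j+1}=Sz_j+e_j,\qquad\|e_j\|\le C\delta e^{-\mu'j}\|z_{j-1}\|\qquad(j\ge2).
\end{equation}
The sequence $z_j$ is bounded, and $S$ is expanding on the range of $\Pi_+$. Hence for $j\ge2$
\begin{equation}\label{vc}
z_j=S^{j-2}\Pi_-z_2+\sum_{i=2}^{j-1}S^{j-1-i}\Pi_-e_i-\sum_{i\ge j}S^{j-1-i}\Pi_+e_i .
\end{equation}

We use (\ref{vc}) three times, together with (\ref{semi}) and (\ref{rec}). First,
$\sup_j\|z_j\|\le C\|z_1\|+C\delta\sup_j\|z_j\|$, so $\|z_j\|\le C\|z_1\|$ for small $\delta$. Second,
inserting this bound gives $\|z_j\|\le Ce^{-\mu'j}\|z_1\|$, and therefore
$$\|e_j\|\le C\delta e^{-3\mu j/2}\|z_1\| .$$
Third, choose $\gamma>0$ with $\mu+2\gamma<\min\{\mu_*,3\mu/2\}$, and define $q$ by
$$\varphi_q=e^{2\mu}\Pi_\mu z_2+\sum_{i\ge2}e^{\mu(i+1)}\Pi_\mu e_i .$$
The sum is $O(\delta\|z_1\|)$, and (\ref{vc}) gives
$\|z_j-e^{-\mu j}\varphi_q\|\le Ce^{-(\mu+2\gamma)j}\|z_1\|$. By (\ref{duh}) the same estimate holds for
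all real $s\ge2$. We interpolate it with the bound $C_ke^{-\mu s}\|z_1\|$ for the $C^{2k}$ norm. This
proves (\ref{expand}) with $\|z_1\|$ in place of $d$.

It remains to bound $\|z_1\|$ and $|X-\tilde X|$. For $1\le s\le2$ we have
$\|g_u^{\tilde X}-g_{\tilde u}^{\tilde X}\|\le Cd$. So by (\ref{center}),
$$\|z-Z_{X-\tilde X}\|\le Cd+C\delta|X-\tilde X|\qquad(1\le s\le2).$$
In particular $\|z_1\|\le C(d+|X-\tilde X|)$. On the other hand, (\ref{vc}) gives
$\|\Pi_+z_2\|\le C\delta\|z_1\|$. Since $Z_{X-\tilde X}$ lies in the range of $\Pi_+$, we get
$|X-\tilde X|\le Cd+C\delta|X-\tilde X|$. For small $\delta$ it follows that $|X-\tilde X|\le Cd$ and
$\|z_1\|\le Cd$.
\end{proof}

\section{Asymptotic behavior of $u$; sharpness of the rate}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{thm1}]
1. We may replace $\phi^+$ by $\max_{|x'|\ge|x|}u_0(x')$ and $\phi^-$ by $\min_{|x'|\le|x|}u_0(x')$.
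These functions are continuous and vanish outside $B_M$. Raise the first slightly on $\overline B_M$,
lower the second slightly, smooth them, and modify each in a thin layer at the edge of its support. We
obtain $v_0^\pm\in\mathcal R$ with
$$u_0<v_0^+\ \hbox{ on }\overline B_M,\qquad v_0^-<u_0\ \hbox{ on }\overline{\{v_0^->0\}},\qquad
\int(v_0^+-v_0^-)\le2\alpha .$$
Let $v^\pm$ be the solutions given by Lemma~\ref{radial}, with extinction times $T^\pm$. By
Lemma~\ref{cp}, $v^-\le u\le v^+$ and $E_t\subset\Omega_t(v^+)$. In particular $T^-\le T\le T^+$.

Since $v^+$ has the larger radius, (\ref{mprime}) shows that
\begin{equation}\label{L1}
\int(v^+-v^-)(\cdot,t)\le2\alpha\quad\hbox{ for }0\le t\le T^-.
\end{equation}
Taking $t=T^-$ and using (\ref{masst}), we get $T^+-T^-\le C\alpha^{1/n}$.

2. By Lemma~\ref{entry}, $v^+$ is $\frac12\delta_*$-round at $((0,T^+),\tau)$ for some
$\tau\in[\tau_*,T^+/2]$, where $\tau_*=\tau_*(n,M)$. Put $\eta=\theta\tau_*/100$. For small $\alpha$,
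both $v^\pm$ have uniform bounds on $[\eta,T^+-\eta]$. By (\ref{mass}) and (\ref{L1}), the $L^1$ norm of
$G_{v^+}-G_{v^-}\ge0$ is at most $C\alpha$ at each of these times. Lemma~\ref{diff} turns this into a
uniform bound on $[2\eta,T^+-\eta]$. By Lemma~\ref{trap}, $u$ is a star-shaped classical solution on
$[3\eta,T^+-2\eta]$, and there
\begin{equation}\label{early}
\|G_u-G_{v^+}\|_{C^k}\le C_k\alpha .
\end{equation}

3. For small $\alpha$, (\ref{early}) shows that $u$ is $\delta_*$-round at $((0,T^+),\tau)$. We rescale
and apply Lemma~\ref{iterate} and Proposition~\ref{stable} to $u$ and $\tilde u=v^+$, for which
$d\le C\alpha$. We find that $u$ is classical until it vanishes at a single point $X=(x_0,T)$, and that
$|x_0|+|T-T^+|\le C\alpha$.

Put $v(x,t)=v^+(x,t+T^+-T)$, and let $z$ be the difference of the functions $G$ of $u(x_0+\cdot,\cdot)$
and of $v$. Since $c\le\tau\le C$, (\ref{expand}) gives a harmonic $q$ with $|q|\le C\alpha$ and
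$$\|z(\cdot,t)-(T-t)^\mu\varphi_q\|_{C^k(\overline B)}\le C_k\alpha(T-t)^{\mu+\gamma}$$
for $T-t\le e^{-2}\tau$. For the remaining times $t\ge\theta T$ the same inequality follows from
(\ref{early}), because the centers have moved by $O(\alpha)$.

Now $1+\omega(e,t)=\exp z(Re,t)$, and $\gamma<\mu$. This proves (i) and the first inequality in (ii).
The second one follows from Proposition~\ref{stable} with a self-similar solution as $\tilde u$.
Finally $\|\omega\|_{C^2}\le C\alpha$, so $\Gamma_t(u)$ is strictly convex for small $\alpha$. This
completes (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We start at time $-1$, that is at $s=0$, and use the center $(0,0)$. With $\Psi$ as in (\ref{Psi}), put
$$g_\lambda=\delta e^{-\mu s}\varphi_q+\lambda\delta^2\Psi\qquad(0\le s\le3).$$
For fixed $\lambda$ and small $\delta$, the nonlinear terms in (\ref{eqg}) and in its boundary condition
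are bounded by $K\delta^2$, where $K$ depends only on $n$ and $q$. So $g_K$ and $g_{2K}$ define classical
supersolutions of $(P)$, and $g_{-K}$ defines a classical subsolution.

Let $u_0$ be defined by $g_K(\cdot,0)$. Then $|\nabla u_0|\le1$ on its free boundary. Since
$\Delta f<0$ on $\overline B$, (\ref{shrink}) holds for small $\delta$. We take
$\phi_0(x)=(1-C\delta)f(x/(1-C\delta))$. The support of $u_0$ is convex, so it equals $E_0$ by
Lemma~\ref{limit}.

The limit solution $u$ is $C\delta$-round at $((0,0),1)$. By Lemma~\ref{cp},
$g_{-K}\le g^{(0,0)}\le g_{2K}$ for $\frac12\le s\le3$. Since $|X|\le C\delta$, (\ref{center}) gives
$$g^X(2)=\delta e^{-2\mu}\varphi_q+Z_X(\cdot,2)+O(\delta^2).$$
Apply Proposition~\ref{stable} with $\tilde u=U_{(0,0)}$, so that $z=g^X$ and $d\le C\delta$. As
$\Pi_\mu Z_X=0$, the harmonic in (\ref{expand}) is $\delta q+O(\delta^2)$.
\end{proof}

Since $q_\delta$ is even, the widths of $\Omega_t(u)$ in two suitable directions differ by at least
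$c\delta(T-t)^{1/2+\mu}$. So no other choice of centers, fixed or moving, gives a better rate.

\begin{proof}[Proof of Remark 3]
By symmetry $x_0=0$. In step 3 of the proof of Theorem~\ref{thm1}, take for $\tilde u$ any rotation of
$u$ about the origin. Again $d\le C\alpha$. The functions $z_j$ and $e_j$ in (\ref{rec}) now contain only
angular frequencies which are nonzero multiples of $m$. On such functions the Rayleigh quotient shows
that the eigenvalues of $\cL$ are less than $-\lambda$, where $\lambda=m^2/R^2-1$. We have
$z_j=S^{j-2}z_2+\sum_{i=2}^{j-1}S^{j-1-i}e_i$. So by (\ref{rec}), a bound $\|z_j\|\le C_m\alpha e^{-bj}$
implies one with $\min\{b+\mu',\lambda\}$ in place of $b$. We reach the exponent $\lambda$ in finitely
many steps.
\end{proof}

\section{Weakly close data; data of large amplitude}\label{sec8}

In this section we show that, for a short time, every solution follows the heat equation up to an
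error which does not depend on the oscillation of the data. Let $\kappa=1/200$, and put
$$K_t(x)=H_t(x)\Big(1-t^\kappa\big(A+e^{\xi}\big)\Big)_+,\qquad \xi=\frac{|x|^2}{8t},\qquad
A=\frac{n\,e^{n/2}}{4\kappa}.$$
Where $K_t>0$, a direct computation gives
$$(\partial_t-\Delta)K_t=-t^{\kappa-1}H_t\Big(\kappa A+e^\xi\big(\kappa+\tfrac\xi2-\tfrac n4\big)\Big)\le0 .$$
So $K_t$ is subcaloric. It is bell-shaped, and it is supported in the ball of radius
$\varrho(t)=(8\kappa t\log(1/t))^{1/2}$. For small $t$,
\begin{equation}\label{K}
\int(H_t-K_t)\le Ct^\kappa,\qquad K_t\ge ct^{-n/2}\ \hbox{ on }B_{\sqrt t},\qquad
|\nabla K_t|\le Ct^{-\frac{n+1}2}e^{-|x|^2/8t}.
\end{equation}

\begin{lemma}\label{heat}
There is $t_*=t_*(n)>0$ such that every solution of $(P)$ satisfies
$$K_t*u_0-t^{1/4}\le u(\cdot,t)\le H_t*u_0\qquad(0<t\le t_*).$$
\end{lemma}

\begin{proof}
Only the lower bound needs a proof. Let $\sigma>0$ and $h(\cdot,t)=K_t*(u_0-\sigma)_+$. By continuity
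$h\le u$ for very small $t$. It suffices to show that $h-t^{1/4}<u$ for $0<t\le t_*$, with $t_*$
independent of $\sigma$.

Suppose that the first contact occurs at $(x_0,t_0)$, with $t_0\le t_*$. Since $h-t^{1/4}$ is strictly
subcaloric, $u$ cannot be positive there. So
$$u(x_0,t_0)=0,\qquad h(x_0,t_0)=t_0^{1/4}.$$

1. Let $u_1$ be the restriction of $(u_0-\sigma)_+$ to $B_{\varrho(t_0)}(x_0)$, and let $h_1=K_t*u_1$.
Then $h_1\le h$, with equality at $(x_0,t_0)$. Since $h_1$ is subcaloric,
$$m:=\max h_1(\cdot,t_0/2)\ge t_0^{1/4}.$$
The maximum is attained at a point $x_1$ with $|x_1-x_0|\le2\varrho(t_0)$. By the second estimate in
(\ref{K}), the integral of $u_1$ over any ball of radius $\sqrt{t_0/2}$ is at most $Cmt_0^{n/2}$. By the
third, $|\nabla h_1(\cdot,t_0/2)|\le Cm/\sqrt{t_0}$. Therefore, on $B_{c\sqrt{t_0}}(x_1)$,
$$u(\cdot,t_0/2)\ge\tfrac9{10}m-(t_0/2)^{1/4}\ge\tfrac1{20}t_0^{1/4}.$$

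2. Move $(x_1,t_0/2)$ to the origin and rescale by $\sqrt{t_0/2}$. The new solution is at least
$ct_0^{-1/4}$ on $B_c$ at time $0$. At time $1$ it vanishes at a point of $\overline B_N$, where
$N^2=64\kappa\log(1/t_0)$. The number $N$ is large if $t_*$ is small. For $0\le t\le1$ put
$\tau=t+N^{-4}$ and
$$\psi=e^{N^2/2}\,\tau^{-n/2}e^{-|x|^2/4\tau}-1-t .$$
Then $\psi_t-\Delta\psi=-1$. On $\{\psi=0\}$ we have $N^2/3\le|x|^2/4\tau\le N^2$, and hence
$|\nabla\psi|\ge|x|/2\tau>1$. At time $0$ the set $\{\psi\ge0\}$ lies in $\overline B_{2/N}\subset B_c$,
and
$$\psi\le N^{2n}t_0^{-32\kappa}<ct_0^{-1/4},$$
because $32\kappa<1/4$. By Lemma~\ref{cp}(ii), the rescaled solution lies above $\psi$. But
$\psi(\cdot,1)>0$ on $\overline B_N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For $|x|\ge M+1$ we have $u\le H_t*u_0\le C_n$. For each unit vector $e$, apply Lemma~\ref{cp}(i) in the
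half-space $\{x\cdot e>M+1\}$ with $\psi=C_n+1+t-\frac12(x\cdot e-M-1)$. This gives
$E_t\subset B_{M'}$ for $t\le1$, where $M'=M'(n,M)\ge M+1$.

Let $t_0=\alpha^{1/(n+1)}$. The kernels $H_{t_0}$ and $K_{t_0}$ and their gradients are bounded by
$Ct_0^{-(n+1)/2}=C\alpha^{-1/2}$. So their convolutions with $u_0-\phi$ are bounded by $C\alpha^{1/2}$.
By Lemma~\ref{heat}, $\phi^-\le u(\cdot,t_0)\le\phi^+$, where
$$\phi^+=\big(H_{t_0}*\phi+C\alpha^{1/2}\big)\chi_{B_{M'}},\qquad
\phi^-=\big(K_{t_0}*\phi-C\alpha^{1/2}-t_0^{1/4}\big)_+\chi_{B_{M'}} .$$
A convolution of bell-shaped functions is bell-shaped, and so $\phi^\pm$ are bell-shaped. Since
$\int\phi\le1+\alpha$, (\ref{K}) gives
$$\int(\phi^+-\phi^-)\le Ct_0^\kappa=C\alpha^{1/(200(n+1))}.$$
Lemma~\ref{heat} also shows that $1-Ct_0^\kappa\le\int u(\cdot,t_0)\le1$. We rescale to mass one and
apply Theorem~\ref{thm1} from time $t_0$, with $2M'$ and $\theta/2$ in place of $M$ and $\theta$.
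\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) After translating and scaling, $\int u_0=1$ and $u_0$ is supported in a ball $B_\delta$ with
$\delta\le C(n)^{-1/(n+1)}$. Then $\|u_0-\phi\|_*\le2\delta$ for $\phi=\chi_{B_\delta}/|B_\delta|$. Apply
Theorem~\ref{thm3} with $M=1$ and $\theta=1/2$.

(b) Let $p$ be the period. The angular average $\phi$ of $u_0$ is the average of its rotations through
the angles in $[0,p]$. These rotations move each point of $B_M$ by at most $Mp$. So
$\|u_0-\phi\|_*\le Mp$, and Theorem~\ref{thm3} applies.
\end{proof}

\end{document}
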